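\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\title{Tight Bounds for Local Glivenko-Cantelli\\ under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest coordinate error of the empirical mean of $n$ samples from a distribution on $\{0,1\}^\N$. Blanchard and Vor\'a\v{c}ek determined its expectation up to universal constants for independent coordinates and left the dependent case open. We determine the expectation and all higher moments, up to universal constants, for every distribution and every $n$. The formula has a sub-Gaussian term, which depends only on second moments, and a Poissonian term, which measures the tuples of samples that separate two close coordinates. Both are read from functions of the distribution that do not involve $n$. It follows that the rate for independent coordinates persists under substantial positive correlation. We also settle two questions of Blanchard, Cohen and Kontorovich: their sufficient condition for convergence is not necessary, and moments of no fixed order determine convergence. Finally, we show that union bounds over nonnegative linear statistics, even combined with convexity and monotonicity, can be off by a factor of order $n$.
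\end{abstract}

\section{Introduction}

Let $\mu$ be a distribution on $\Omega=\{0,1\}^\N$ with mean $p=(p(j))_{j\ge1}$, and let $\hat p_n=\frac1n\sum_{a=1}^nX_a$ be the empirical mean of i.i.d.\ samples $X_1,\dots,X_n\sim\mu$. The local Glivenko-Cantelli problem asks for the size of
\[
\Delta_n(\mu):=\E\|\hat p_n-p\|_\infty=\E\sup_j|\hat p_n(j)-p(j)|
\]
for the given $\mu$, as opposed to the worst case over distributions. Flipping a coordinate does not change the error, so we assume throughout that $p(j)\le\frac12$.

\citet{CK23} studied product measures with $p(j)$ decreasing to $0$. They showed that $\Delta_n\to0$ exactly when $T(p)=\sup_j\frac{\ln(j+1)}{\ln(1/p(j))}$ is finite, and that the asymptotic rate is then $\sqrt{S(p)/n}$, where $S(p)=\sup_jp(j)\ln(j+1)$. The main theorem of \citet{BV24} gives the rate of these product measures at every sample size:
\begin{equation}\label{eq:BV}
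\Delta_n\asymp
\begin{cases}
\displaystyle\frac1n\wedge\sum_jp(j)&\text{if }p(j)\le\frac1{2nj}\text{ for all }j,\\[3mm]
\displaystyle1\wedge\sup_j\Bigg(\sqrt{\frac{p(j)\ln(j+1)}n}\vee\frac{\ln(j+1)}{n\ln\big(2+\frac{\ln(j+1)}{np(j)}\big)}\Bigg)&\text{otherwise.}
\end{cases}
\end{equation}
For dependent coordinates, Eq~\eqref{eq:BV} is only an upper bound, and it can be arbitrarily loose. That paper ends by asking for exact non-asymptotic bounds under dependence.

\citet{BCK24} extended Eq~\eqref{eq:BV} to negatively correlated coordinates. For general $\mu$ they proved non-matching bounds in terms of covering numbers, and showed that moments of order three do not decide whether $\Delta_n\to0$. Later work treats other estimators \citep{CKW25,DDH25} and multinomial samples \citep{CKL26}.

The coordinates are the indicators of a countable class of sets, so empirical process theory also applies. It provides asymptotic criteria \citep{VC71,GZ84,Tal87,Tal88}. It also provides structure theorems, which assert that a good decomposition of the class and a good cover of the deviation event exist at each sample size \citep{Tal06,Tal21,BM22,PP24}. We use several of these ideas, and compare with them in Section~\ref{sec:comparison}.

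In this work, we remove the independence hypothesis from Eq~\eqref{eq:BV}. We give a single formula for $\Delta_n(\mu)$ that holds up to universal constants for all $\mu$ and $n$, and we extend it to all moments of the error.

\paragraph{Notation}
We write $\wedge$ and $\vee$ for minimum and maximum, $[x]_+=x\vee0$, and $[k]=\{1,\dots,k\}$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants only, while $O(\cdot)$ may hide constants depending on $\mu$ and on fixed exponents. For a random variable, $\|Y\|_r=(\E|Y|^r)^{1/r}$. For a tuple $x=(x_1,\dots,x_k)$ and $I\subset[k]$, we let $x_I=(x_a)_{a\in I}$, and $\mu^I$ is the product measure on $\Omega^I$. We add a coordinate $X(0)=0$ to $X\sim\mu$. We put $p^*=\sup_jp(j)$ and exclude the trivial case $p^*=0$.

\paragraph{Outline of the paper}
Section~\ref{sec:results} contains the results. Section~\ref{sec:general} derives the characterization from three propositions, and Section~\ref{sec:weak} evaluates it under weak dependence. Section~\ref{sec:open} answers the questions of \citet{BCK24}, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

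\section{Main results and discussion}\label{sec:results}

We state the characterization in Section~\ref{sec:main}, a simpler version of it in Section~\ref{sec:explicit}, and its extension to higher moments in Section~\ref{sec:moments}. Section~\ref{sec:limits} rules out some other natural descriptions.

\subsection{Non-asymptotic bounds for arbitrarily dependent Bernoulli random variables}\label{sec:main}

As in \citet{BCK24}, the distance between coordinates $i,j\ge0$ is $\xi(i,j)=\P(X(i)\ne X(j))$. Our formula treats distant and close coordinates separately.

\paragraph{Distant coordinates.}
Let $(g_j)_{j\ge0}$ be the centered Gaussian process with $\E g_ig_j=\E X(i)X(j)$, so that $\E(g_i-g_j)^2=\xi(i,j)$. A set of indices is \emph{$\eps$-separated} if its distinct elements are at distance greater than $\eps$. Define
\[
G(\eps):=\sup_{F\text{ finite, $\eps$-separated}}\E\max_{j\in F}g_j,
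\qquad
\eps_n:=\min\{\eps\ge0:\ G(\eps)\le\eps\sqrt n\}.
\]
The function $G$ is non-increasing and right-continuous with values in $[0,\infty]$, and $G(0)>0=G(1)$. Hence the minimum exists and lies in $(0,1]$. It depends only on the mean and the covariance of $\mu$.

\paragraph{Close coordinates.}
Let $\cA$ be a countable family of events in $\Omega$. Let $K_k=\bigcup_{A\in\cA}A^k$ be the set of $k$-tuples of points that lie in a common event, and let $\cI_k=\{I\subset[k]:|I|\ge k/2\}$. A \emph{$\theta$-cover} of $K_k$ is a collection of measurable sets $B_I\subset\Omega^I$, $I\in\cI_k$, such that
\[
\mu^I(B_I)\le\theta^{|I|}\ \text{ for all }I,
\qquad\text{and every $x\in K_k$ has $x_I\in B_I$ for some $I$.}
\]
We set
\[
\theta_k(\cA):=\inf\{\theta>0:\ K_k\text{ has a $\theta$-cover}\},\qquad\rho_k(\cA):=\mu^{[k]}(K_k).
\]
Using only $I=[k]$ shows that $\theta_k\le\rho_k^{1/k}\le1$, and we have $\theta_1=\rho_1$. We apply these definitions to the events on which two close coordinates disagree,
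\[
\cA_\eps:=\big\{\{x\in\Omega:x(i)\ne x(j)\}:\ i,j\ge0,\ \xi(i,j)\le\eps\big\},
\]
and abbreviate $\theta_k(\eps)=\theta_k(\cA_\eps)$ and $\rho_k(\eps)=\rho_k(\cA_\eps)$. Both are non-decreasing in $\eps$. None of the functions $G,\theta_k,\rho_k$ involves $n$.

\begin{theorem}\label{thm:main}
For every distribution $\mu$ on $\{0,1\}^\N$ and every $n\ge1$,
\[
\Delta_n(\mu)\asymp\eps_n\vee\max_{1\le k\le n}\Big(\frac kn\wedge\theta_k(\eps_n)\Big).
\]
More generally, $\eps\vee\Delta_n(\mu)\asymp\eps\vee\max_{k\le n}\big(\frac kn\wedge\theta_k(\eps)\big)$ for every $\eps\ge\eps_n$.
\end{theorem}

For independent coordinates, $G$ is a truncated form of $\sqrt{S(p)}$, and $\theta_k$ plays the role of the $\ell^k$ norm of the small entries of $p$. The same computation works under a much weaker hypothesis.

\begin{corollary}\label{cor:weak}
Suppose that $p(j)$ decreases to $0$ and that, for some $\Lambda\ge1$ and all $i\ne j$,
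\[
\E X(i)X(j)\le\Lambda\,p(i)p(j)\qquad\text{and}\qquad\E X(i)X(j)\le\tfrac12\big(p(i)\wedge p(j)\big).
\]
Let $\eta_n=\sup_j\big(p(j)\wedge\sqrt{p(j)\ln(j+1)/n}\big)$ and
\[
\Psi_n(p)=\eta_n\vee\max_{1\le k\le n}\Bigg(\frac kn\wedge\Big(\sum_{j:\,p(j)\le\eta_n}p(j)^k\Big)^{1/k}\Bigg).
\]
Then $\Lambda^{-1}\wedge\Psi_n(p)\lesssim\Delta_n(\mu)\lesssim\Psi_n(p)$.
\end{corollary}

Product measures and negatively correlated measures satisfy the hypothesis with $\Lambda=1$. Thus $\Psi_n(p)$ is another way to write the right-hand side of Eq~\eqref{eq:BV}, and that rate stays exact for $\Lambda$ as large as $1/\Psi_n(p)$. The regimes of Eq~\eqref{eq:BV} are easy to see when $p$ has $J$ entries equal to $q$ and is zero elsewhere.
\begin{itemize}
\item If $nq>\ln(J+1)$, the sums vanish and $\Psi_n=\sqrt{q\ln(J+1)/n}$.
\item Otherwise $\Psi_n=q\vee\max_{k\le n}(\frac kn\wedge qJ^{1/k})$. The term $k=1$ is $\frac1n\wedge Jq$. The two arguments of the minimum cross when $k\ln\frac k{nq}=\ln J$, which produces the logarithmic term. The restriction $k\le n$ produces the constant regime.
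\end{itemize}

\subsection{Bounds without covers and asymptotic behavior}\label{sec:explicit}

The definition of $\theta_k$ involves an infimum, whereas $\rho_k$ is the probability of one event. One would therefore like to replace the formula of Theorem~\ref{thm:main} by
\[
\overline\Delta_n(\mu):=\eps_n\vee\max_{1\le k\le n}\Big(\frac kn\wedge\rho_k(\eps_n)^{1/k}\Big).
\]
This is not possible, and we determine the worst-case loss. For $x\in(0,1]$, let $\ell(x)\ge1$ solve $\ell^\ell=1/x$, so that $\ell(x)\sim\frac{\ln(1/x)}{\ln\ln(1/x)}$ as $x\to0$.

\begin{proposition}\label{prop:explicit}
For all $\mu$ and $n$, we have $\Delta_n\lesssim\overline\Delta_n\lesssim\Delta_n\,\ell(\Delta_n)$. For every large $n$ there is a distribution with $\Delta_n\asymp1/n$ and $\overline\Delta_n\asymp\Delta_n\,\ell(\Delta_n)$.
\end{proposition}

There is no such loss for convergence or for polynomial rates.

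\begin{corollary}\label{cor:asymptotic}
Let $\mu$ be any distribution on $\{0,1\}^\N$.
\begin{enumerate}
\item[(a)] $\Delta_n\to0$ if and only if $(\N,\xi)$ is totally bounded and $\inf_{k\ge1,\,\eps>0}\rho_k(\eps)^{1/k}=0$.
\item[(b)] Let $\alpha\in(0,\frac12]$ and $\beta=\frac\alpha{1-\alpha}$. Then $\Delta_n=O(n^{-\alpha})$ if and only if $\eps_n=O(n^{-\alpha})$ and $\rho_k(k^{-\beta})^{1/k}=O(k^{-\beta})$.
\end{enumerate}
In particular, $\Delta_n=O(n^{-1/2})$ if and only if $\E\sup_jg_j<\infty$ and $\rho_k(1/k)^{1/k}=O(1/k)$.
\end{corollary}

These criteria are close relatives of those of \citet{Tal87,Tal88}, which are based on the shattering of random points.

\subsection{Higher moments and high probability bounds}\label{sec:moments}

For real $r\ge1$, let
\[
\Delta_{n,r}(\mu):=\big(\E\|\hat p_n-p\|_\infty^r\big)^{1/r},
\qquad
\eps_{n,r}:=\eps_n\vee\Big(p^*\wedge\sqrt{\frac{rp^*}{2\pi n}}\Big).
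\]

\begin{theorem}\label{thm:moments}
For every $\mu$, $n\ge1$ and $r\ge1$, with constants that do not depend on $r$,
\[
\Delta_{n,r}(\mu)\asymp\eps_{n,r}\vee\max_{1\le k\le n}\frac kn\Big(1\wedge\frac{n\,\theta_k(\eps_{n,r})}k\Big)^{1\wedge\frac kr}.
\]
\end{theorem}

By Markov's inequality, a constant multiple of the right-hand side bounds $\|\hat p_n-p\|_\infty$ with probability at least $1-e^{-r}$.

\subsection{Limits of simpler descriptions}\label{sec:limits}

\citet{BCK24} proved that $\Delta_n(\mu)\to0$ when $(\N,\xi)$ is totally bounded and the following condition holds.
\begin{quote}
(C) There is $K\ge1$ such that for each $\eps>0$ one can find a finite set $J\subset\N$ and events $(E_k)_{k\ge1}$ with $\P(E_k)\le\eps$ and $\sup_k\frac{\ln(k+1)}{\ln(1/\P(E_k))}<\infty$, so that for every $i$ there is $j\in J$ for which $\{X(i)\ne X(j)\}$ is covered by at most $K$ of the $E_k$.
\end{quote}
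They asked whether this is also necessary. They further conjectured that moments of any fixed order are insufficient to decide convergence. We answer the question in the negative and prove the conjecture.

\begin{theorem}\label{thm:open}
(a) There is a distribution with $\Delta_n(\mu)\to0$ that violates (C).

(b) For every $d\ge1$ there are distributions $\mu,\mu'$ that agree on every set of $d$ coordinates, such that $\Delta_n(\mu)\to0$ while $\Delta_n(\mu')=1$ for all $n$.
\end{theorem}

The upper bound in Eq~\eqref{eq:BV} is a union bound over coordinates. One might hope that a union bound over well-chosen auxiliary functions, followed by convexity, could replace the tuples in Theorem~\ref{thm:main}. To make this precise, let $V$ be a finite set, and let $\Sigma(h)$ be the sum of $h:V\to[0,\infty)$ over a random sample from $V$. The sample consists either of $n$ i.i.d.\ uniform points (the \emph{empirical model}), or of each point independently with probability $n/|V|$ (the \emph{selector model}).

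Given a family $\cC$ of subsets of $V$, call $S>0$ \emph{certified} if there is a countable family $\cH$ of nonnegative functions such that
\[
\sum_{h\in\cH}\E[\Sigma(h)-S]_+\le S
\]
and each $\1_C$, $C\in\cC$, is bounded above by a convex combination of members of $\cH$. In that case $\E\max_{C\in\cC}\Sigma(\1_C)\le2S$.

\begin{theorem}\label{thm:linear}
For every $n\ge1$ there are $V$ and $\cC$ such that, in both models, $\E\max_{C\in\cC}\Sigma(\1_C)\le2$ but every certified $S$ is at least $n/22$.
\end{theorem}

In the empirical model, the indicators $\1_C$ are the coordinates of a distribution with $\Delta_n\le4/n$, for which this method gives only a constant bound. Whether the method is always sharp for positive selector processes is a question raised in \citet[Chapter 13]{Tal21}. Convex-hull bounds were recently shown to fail in another setting, that of log-convex tails, by \citet{HW26}.

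\section{Maximum empirical mean deviation for general distributions}\label{sec:general}

This section reduces Theorems~\ref{thm:main} and~\ref{thm:moments} to three propositions and indicates the idea behind each. Complete proofs are in Appendix~\ref{app:general}.

\subsection{Preliminaries and general strategy}

Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs, independent of the samples. We use the following published results.

\begin{enumerate}
\item[(F1)] \emph{Symmetrization and contraction} \citep[Lemma 6.3 and Theorem 4.12]{LT91}. For a countable, uniformly bounded class of functions $f$ and $r\ge1$, write $N(Y_{a,f})=\big\|\sup_f|\sum_{a\le n}Y_{a,f}|\big\|_r$. Then
\[
\tfrac12N\big(\sigma_a(f(X_a)-\E f)\big)\le N\big(f(X_a)-\E f\big)\le2N\big(\sigma_af(X_a)\big),
\]
and $N(\sigma_a|f(X_a)|)\le2N(\sigma_af(X_a))$.

\item[(F2)] \emph{Gaussian comparison} \citep[Chapter 13]{BLM13}. If the increments of one finite centered Gaussian process have variances at most those of another, then so does its expected maximum not exceed that of the other (Sudakov--Fernique). If $\xi(i,j)\ge\eps$ for all distinct $i,j\in F$, then $\E\max_{j\in F}g_j\gtrsim\sqrt{\eps\ln|F|}$ (Sudakov).

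\item[(F3)] \emph{Chaining and concentration.} For finite $F\ni0$, let $M_F=\max_{j\in F}|\hat p_n(j)-p(j)|$. Then
\[
\E M_F\lesssim\frac{\E\max_{j\in F}g_j}{\sqrt n}+\frac{\ln|F|}n,
\qquad
\|M_F\|_r\lesssim\E M_F+\sqrt{\frac{rp^*}n}+\frac rn.
\]
The first bound is the chaining estimate $\gamma_2(F,L^2)/\sqrt n+\gamma_1(F,L^\infty)/n$, combined with the majorizing measure theorem and $\gamma_1(F,L^\infty)\lesssim\ln|F|$ \citep[Chapters 2 and 4]{Tal21}. The second is Talagrand's concentration inequality in integrated form \citep[Theorem 12.5]{BLM13}.

\item[(F4)] \emph{The Bernoulli theorem} \citep{BL14}. There is a universal $L$ with the following property. Given finitely many $t_j\in\mathbb R^n$ with $b=\E\max_j\langle\sigma,t_j\rangle$, one can write $t_j=u_j+v_j$ with $\|u_j\|_{\ell^1}\le Lb$ and $\E\max_j\langle\mathbf g,v_j\rangle\le Lb$, where $\mathbf g$ is a standard Gaussian vector.

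\item[(F5)] \emph{Sums of signs} \citep{Hit93}. For $r\ge1$, $\|\sigma_1+\dots+\sigma_m\|_r\gtrsim m\wedge\sqrt{rm}$.
\end{enumerate}

We approximate each coordinate by a point of a net. The approximation error is governed by
\[
Z_n(\cA):=\sup_{A\in\cA}\#\{a\le n:X_a\in A\}
\]
with $\cA=\cA_\eps$. This split is classical \citep{GZ84}. Our task is to show that nothing is lost when it is made at the scale $\eps_n$, and then to estimate $Z_n$.

\subsection{One scale separates the two regimes}

We first note that the error on the means also controls the error on the distances. Let $\hat\xi(i,j)=\frac1n\sum_a|X_a(i)-X_a(j)|$, and put
\[
R=\sup_j\Big|\frac1n\sum_{a\le n}\sigma_aX_a(j)\Big|,\qquad D=\sup_{i,j\ge0}|\hat\xi(i,j)-\xi(i,j)|.
\]

\begin{lemma}\label{lem:sym}
For $r\ge1$, $\|R\|_r\le4\Delta_{n,r}$ and $\|D\|_r\le32\Delta_{n,r}$.
\end{lemma}

\begin{proposition}\label{prop:gauss}
We have $\eps_{n,1}=\eps_n$, and $\eps_{n,r}\lesssim\Delta_{n,r}$ for all $r\ge1$.
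\end{proposition}

\paragraph{Idea of the proof.}
Take a set of coordinates separated by a large multiple of $\Delta_n$. On a typical sample, their columns are binary vectors whose Hamming distances are much larger than $n\Delta_n$. The $\ell^1$ parts in (F4) have norm at most a constant times $n\Delta_n$, so removing them preserves the Euclidean distances from below. The Gaussian part therefore dominates the whole Gaussian process on this set.

\begin{proposition}\label{prop:reduction}
For $r\ge1$ and $\eps\ge\eps_{n,r}$, we have $\eps+\Delta_{n,r}\asymp\eps+\frac1n\|Z_n(\cA_\eps)\|_r$.
\end{proposition}

\paragraph{Idea of the proof.}
The inequality $G(\eps)\le\eps\sqrt n$ forces a maximal $\eps$-separated set $F$ to satisfy $\ln|F|\lesssim n\eps$. Every term in (F3) is then at most a constant times $\eps$.

\subsection{Estimating the Poissonian term}

\begin{proposition}\label{prop:poisson}
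For every countable family $\cA$ of events, $n\ge1$ and $r\ge1$,
\[
\|Z_n(\cA)\|_r\asymp\max_{1\le k\le n}k\Big(1\wedge\frac{n\theta_k(\cA)}k\Big)^{1\wedge\frac kr}.
\]
\end{proposition}

\paragraph{Idea of the proof.}
A cover bounds $\P(Z_n\ge k)$ through a union bound. Conversely, a random sample in which no event is too popular yields a cover: from each tuple of $K_k$, keep a minimal part that the sample can complete to a tuple of $K_k$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:moments}]
By Propositions~\ref{prop:reduction} and~\ref{prop:poisson}, for all $\eps\ge\eps_{n,r}$,
\[
\eps\vee\Delta_{n,r}\asymp\eps\vee\max_{k\le n}\frac kn\Big(1\wedge\frac{n\theta_k(\eps)}k\Big)^{1\wedge\frac kr}.
\]
At $\eps=\eps_{n,r}$, the left-hand side is of order $\Delta_{n,r}$ by Proposition~\ref{prop:gauss}. This proves Theorem~\ref{thm:moments}. For $r=1$, the $k$th term equals $\frac kn\wedge\theta_k(\eps)$ and $\eps_{n,1}=\eps_n$, which gives both statements of Theorem~\ref{thm:main}.
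\end{proof}

\subsection{Discussion and comparison with the literature}\label{sec:comparison}

The closest general result is the decomposition theorem for empirical processes (\citealp[Theorem 6.8.3]{Tal21}; see also \citealp{BM22}). It states that, for each $n$, the functions of a class can be split into a part controlled by chaining and a part controlled by a positive empirical process. \citet{PP24} proved that the large values of a positive empirical process admit a small cover. For classes of sets, this was proved earlier by \citet{Tal06}. Together, these results describe $\Delta_n$ as an infimum over all decompositions of the coordinates into real-valued functions, to be solved again for each $n$.

Theorem~\ref{thm:main} shows that this search is unnecessary for binary coordinates. The covariance alone determines a scale $\eps_n$, any maximal separated set at that scale gives an optimal decomposition up to constants, and the remainder is governed by the explicit class $\cA_{\eps_n}$.

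The case $r=1$ of Proposition~\ref{prop:poisson} should be regarded as a reformulation of the result of \citet{Tal06} in terms of quantities free of $n$. We prove it because we need this form and all moments. The construction of the cover is the minimum fragment argument of \citet{PP24}, adapted to arrays.

\section{Maximum deviation for weakly dependent distributions}\label{sec:weak}

Any cover bounds $\theta_k$ from above. The second moment method bounds it from below.

\begin{lemma}\label{lem:overlap}
Let $A,A'$ be i.i.d.\ random members of $\cA$ of positive measure, and let $Q=\frac{\mu(A\cap A')}{\mu(A)\mu(A')}$. Then $\theta_k(\cA)\ge1/(16\|Q\|_k)$.
\end{lemma}

\begin{proof}
Given $A$, draw $Y_1,\dots,Y_k$ independently from $\mu(\cdot\mid A)$, so that $Y\in K_k$. The density $f_I$ of $Y_I$ satisfies $\int f_I^2\,d\mu^I=\E Q^{|I|}\le\|Q\|_k^{|I|}$. For any $\theta$-cover, the Cauchy--Schwarz inequality gives
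\[
1\le\sum_{I\in\cI_k}\P(Y_I\in B_I)\le\sum_{I\in\cI_k}(\theta\|Q\|_k)^{|I|/2}.
\]
If $\theta\|Q\|_k\le\frac1{16}$, each term is at most $2^{-k}$. This is impossible because $|\cI_k|<2^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
The second hypothesis gives $p(i)\vee p(j)\le\xi(i,j)\le p(i)+p(j)$ for distinct $i,j\ge0$.

\emph{The scale.} If $p(j)>\eps_n$, then $\{0,\dots,j\}$ has pairwise distances at least $p(j)$. By (F2), $\sqrt{p(j)\ln(j+1)}\lesssim G(\eps_n)\le\eps_n\sqrt n$. Hence $\eta_n\lesssim\eps_n$.

Conversely, let $J=\{j:p(j)>\eta_n\}$, a finite initial segment of $\N$. For $j\in J$ we have $p(j)\ln(j+1)\le n\eta_n^2$, and in particular $|J|\le e^{n\eta_n}$. A $2\eta_n$-separated set has at most one element outside $J$. So $G(2\eta_n)=0$ if $J$ is empty. Otherwise $1\in J$, and $g_1$ has the largest variance. A union bound on Gaussian tails then gives
\[
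G(2\eta_n)\le2\,\E\max_{j\in J}|g_j|\lesssim\max_{j\in J}\sqrt{p(j)\ln(j+1)}\le\eta_n\sqrt n.
\]
Thus $\eps:=C\eta_n\ge\eps_n$ for a universal $C\ge2$. Since $\eps\lesssim\eps_n\lesssim\Delta_n$, Theorem~\ref{thm:main} yields $\Delta_n\asymp\eps\vee\max_{k\le n}(\frac kn\wedge\theta_k(\eps))$.

\emph{The covers.} Let $A_j=\{x:x(j)=1\}$ and $s_k=(\sum_{p(j)\le\eps}p(j)^k)^{1/k}$. Each event of $\cA_\eps$ is contained in some $A_i\cup A_j$ with $p(i),p(j)\le\eps$. Among $k$ points of this union, $\lceil k/2\rceil$ lie in the same set. Taking $B_I=\bigcup_{p(j)\le\eps}A_j^I$ for $|I|=\lceil k/2\rceil$, and $B_I=\emptyset$ otherwise, gives $\theta_k(\eps)\le s_{\lceil k/2\rceil}$.

For a lower bound, take finitely many indices with $0<p(j)\le\eps$, and let $s^k$ be the sum of their $p(j)^k$. Apply Lemma~\ref{lem:overlap} with $\P(A=A_j)=p(j)^k/s^k$. Separating equal and distinct indices gives $\E Q^k\le s^{-k}+\Lambda^k$. Letting $s\uparrow s_k$, we obtain
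\[
\tfrac1{32}(\Lambda^{-1}\wedge s_k)\le\theta_k(\eps)\le s_{\lceil k/2\rceil}.
\]
Since $k\le2\lceil k/2\rceil$, this proves the corollary with the sums in $\Psi_n$ taken over $p(j)\le\eps$.

It remains to lower this threshold to $\eta_n$. Terms with $k<n\eta_n$ are at most $\eta_n$. For $k\ge n\eta_n$, the indices in $J$ contribute at most $\eps|J|^{1/k}\le e\eps\lesssim\eta_n$ to $s_k$. So the change affects only constants.
\end{proof}

\section{On the open problems from \citet{BCK24}}\label{sec:open}

Theorems~\ref{thm:open}(a) and~\ref{thm:linear} use the same construction. It is a family of sets that rarely contain two independent points, although a random member of the family obeys the Chernoff bound of an i.i.d.\ sample.

\begin{lemma}\label{lem:cliques}
Let $m\ge2$ be an integer and $\delta\in(0,1]$. There are a finite set $V$ with uniform measure $\nu$, a family $\cC$ of $m$-element subsets of $V$, and random points $Y_1,\dots,Y_m$, each with law $\nu$, such that:
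\begin{enumerate}
\item[(i)] $m/|V|\le\delta$, and two independent uniform points lie in a common member of $\cC$ with probability at most $\delta$;
\item[(ii)] $\P(\{Y_1,\dots,Y_m\}\in\cC)\ge\frac12$;
\item[(iii)] for all $f:V\to[0,1]$ and $s>0$, writing $\nu(f)=\int f\,d\nu$,
\[
\P\Big(\frac1m\sum_{a=1}^mf(Y_a)\ge s\Big)\le\Big(\frac{e\,\nu(f)}s\Big)^{sm/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\{-1,1\}^N$, and let $\cC$ consist of the $m$-element subsets in which all inner products are at least $N/(2m)$. Draw $Y_0$ uniformly. Given $Y_0$, draw all the signs $Y_a(i)$, $a\in[m]$, independently with means $\tau Y_0(i)$, where $\tau=m^{-1/2}$.

As $N\to\infty$, $\langle Y_a,Y_b\rangle/N\to1/m$ in probability for distinct $a,b\in[m]$. In particular, these points are distinct with probability tending to one. For two independent uniform points, the limit is $0$. So (i) and (ii) hold for large $N$.

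Let $T_\tau\varphi(y)=\E[\varphi(Y_1)\mid Y_0=y]$. The hypercontractive inequality of \citet{Bon70} states that $\|T_\tau\varphi\|_{L^m(\nu)}\le\|\varphi\|_{L^2(\nu)}$ when $\tau^2\le1/(m-1)$. For $\varphi=e^{\lambda f/2}$ with $\lambda\ge0$, it gives
\[
\E\prod_{a=1}^m\varphi(Y_a)=\|T_\tau\varphi\|_{L^m(\nu)}^m\le\nu(e^{\lambda f})^{m/2}\le\exp\Big(\frac m2e^\lambda\nu(f)\Big).
\]
If $0<\nu(f)<s$, Markov's inequality with $e^\lambda=s/\nu(f)$ proves (iii). In the other cases (iii) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}(a)]
For each $m\ge2$, take $(V_m,\cC_m)$ from Lemma~\ref{lem:cliques} with $\delta=2^{-m}$. Let $U_m$ be independent uniform points of $V_m$. The coordinates of $X$ are the variables $\1[U_m\in C]$, $C\in\cC_m$. Those with a given $m$ form block $m$.

The blocks are finite and the means in block $m$ are at most $2^{-m}$, so $(\N,\xi)$ is totally bounded. Fix $m_0$. Distinct coordinates in one block are at positive distance, and $\xi(i,j)\ge p(i)\vee p(j)$ when $i$ and $j$ are in different blocks or $j=0$. Hence, for small $\eps$, no coordinate of a block $m\le m_0$ is within $\eps$ of another index. If three samples lie in one event of $\cA_\eps$, then two of them have their points $U_m$ in a common member of $\cC_m$, for some $m>m_0$. By (i), $\rho_3(\eps)\le3\cdot2^{-m_0}$. Corollary~\ref{cor:asymptotic}(a) shows that $\Delta_n\to0$.

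Suppose that (C) holds with constant $K$. Put $s=1/(2K)$, and apply (C) with $\eps=(s/e)^2$. Then $\P(E_k)\le\eps\wedge(k+1)^{-c}$ for some $c>0$. Take a block $m$ that does not meet $J$, and set $f_k(v)=\P(E_k\mid U_m=v)$.

Let $C\in\cC_m$ have index $i$, and let $j\in J$ be as in (C). For $v\in C$, we have $\P(X(i)\ne X(j)\mid U_m=v)=1-p(j)\ge\frac12$. So a sum of at most $K$ of the $f_k$ is at least $\frac12$ on $C$, and one of them has average at least $s$ on $C$. By (ii) and (iii),
\[
\frac12\le\sum_{k\ge1}\Big(\frac{e\,\P(E_k)}s\Big)^{sm/2}\le\sum_{k\ge1}\P(E_k)^{sm/4}\le\sum_{k\ge1}(k+1)^{-csm/4}.
\]
The right-hand side tends to $0$ as $m\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}(b)]
Fix $b\ge1$ and put $w=2^{-b}$. For $t\in(0,1)$, let $Q_t$ be the polynomial of degree at most $d$ with
\[
\int_0^1Q_t(u)\,du=0,\qquad w\int_0^1u^aQ_t(u)\,du=-(1-w)t^a\quad(1\le a\le d).
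\]
The Gram matrix of the monomials is invertible, so $Q_t$ exists and tends to $0$ uniformly on $[0,1]$ as $t\to0$. For small $t>0$,
\[
P_b=(1-w)\delta_0+w\,du\qquad\text{and}\qquad P_b'=(1-w)\delta_t+w(1+Q_t(u))\,du
\]
are therefore probability measures on $[0,1]$ with the same first $d$ moments.

Both distributions consist of independent blocks $b=1,2,\dots$. Block $b$ has $N_b$ coordinates, which are i.i.d.\ Bernoulli$(U_b)$ given $U_b$. We take $U_b\sim P_b$ for $\mu$ and $U_b\sim P_b'$ for $\mu'$. Any $d$ coordinates have the same law under $\mu$ and $\mu'$, and the means in block $b$ equal $2^{-b-1}$.

Under $\mu$, all blocks beyond $b_0$ vanish outside an event of probability at most $2^{-b_0}$. Only finitely many other coordinates remain, so $\limsup_n\Delta_n(\mu)\le2^{1-b_0}$ for every $b_0$.

Under $\mu'$, we have $U_b>0$ almost surely. We can thus choose $N_b$ so large that, with probability at least $1-1/b$, some coordinate of block $b$ equals $1$ in each of the first $b$ samples. Then $\Delta_n(\mu')\ge(1-1/b)(1-2^{-b-1})$ for all $b\ge n$, so $\Delta_n(\mu')=1$.
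\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have characterized, up to universal constants, every moment of the maximum deviation of the empirical mean for every distribution on $\{0,1\}^\N$. The covariance determines the contribution of the coordinates down to the scale $\eps_n$. The higher-order dependence enters only through the numbers $\theta_k$ at that scale.

The definition of $\theta_k$ retains an infimum over covers. Proposition~\ref{prop:explicit} and Theorems~\ref{thm:open} and~\ref{thm:linear} show that the most natural ways of avoiding it fail, but they do not exclude every closed formula. Our proof also uses the binary structure, and we do not know an analogous formula for coordinates in $[0,1]$ that avoids a search over decompositions.

\appendix

\section{Proofs of Section~\ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
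Let $R'=\sup_j|\frac1n\sum_a\sigma_a(X_a(j)-p(j))|$ and $\bar\sigma=\frac1n\sum_a\sigma_a$. By (F1), $\|R'\|_r\le2\Delta_{n,r}$. For fixed $j$, the sum $\sum_a\sigma_a(X_a(j)-p(j))$ has the same law as $\sum_a\sigma_a|X_a(j)-p(j)|$. Jensen's inequality, conditionally on the signs, gives
\[
\|R'\|_r\ge2p(j)(1-p(j))\|\bar\sigma\|_r\ge p(j)\|\bar\sigma\|_r.
\]
Since $R\le R'+p^*|\bar\sigma|$, we get $\|R\|_r\le2\|R'\|_r\le4\Delta_{n,r}$.

To bound $D$, symmetrize the class $\{|x(i)-x(j)|\}$, remove the absolute values by contraction, and use the triangle inequality. Each step costs a factor $2$, so $\|D\|_r\le8\|R\|_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Suppose that $\eps_n<p^*$. The set $\{0,j\}$ is $\eps_n$-separated whenever $p(j)>\eps_n$, and $\E(g_0\vee g_j)=\sqrt{p(j)/(2\pi)}$. Hence $\eps_n\sqrt n\ge G(\eps_n)\ge\sqrt{p^*/(2\pi)}$. So in all cases
\begin{equation}\label{eq:single}
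\eps_n\ge p^*\wedge\sqrt{\frac{p^*}{2\pi n}},
\end{equation}
which means that $\eps_{n,1}=\eps_n$.

We next show that $\eps_n\lesssim\Delta:=\Delta_n$. By Lemma~\ref{lem:sym} and Markov's inequality, there is a realization $x_1,\dots,x_n$ of the sample for which $D\le96\Delta$ and $\E_\sigma R\le12\Delta$. Let $\eps=(128+64L)\Delta$, with $L$ as in (F4), and let $F$ be a finite $\eps$-separated set. The vectors $t_j=(x_a(j))_{a\le n}$, $j\in F$, satisfy $\E\max_j\langle\sigma,t_j\rangle\le12n\Delta$. By (F4), $t_j=u_j+v_j$ with
\[
\|u_j\|_{\ell^1}\le12Ln\Delta,\qquad\E\max_{j\in F}\langle\mathbf g,v_j\rangle\le12Ln\Delta.
\]
Let $i,j\in F$ be distinct. The entries of $t_i-t_j$ lie in $\{-1,0,1\}$, so
\begin{align*}
\|v_i-v_j\|_{\ell^2}^2&\ge\|t_i-t_j\|_{\ell^2}^2-2\langle t_i-t_j,u_i-u_j\rangle
\ge n\hat\xi(i,j)-2\|u_i-u_j\|_{\ell^1}\\
&\ge n\xi(i,j)-(96+48L)n\Delta=n\xi(i,j)-\tfrac34n\eps\ge\tfrac14n\xi(i,j).
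\end{align*}
The Sudakov--Fernique inequality gives $\frac{\sqrt n}2\E\max_{j\in F}g_j\le12Ln\Delta$. Taking the supremum over $F$, we obtain $G(\eps)\le24L\Delta\sqrt n\le\eps\sqrt n$. Therefore $\eps_n\le\eps\lesssim\Delta_n\le\Delta_{n,r}$.

It remains to bound the second term of $\eps_{n,r}$. Fix $j$, and let $Y=n\hat p_n(j)$ and $\lambda=np(j)$. Conditioning on the sample and using (F5), we get $n\|R\|_r\gtrsim\E[Y\wedge\sqrt{rY}]$. If $\lambda\le1$, then $\P(Y\ge1)\ge1-e^{-\lambda}\ge\lambda/2$. If $\lambda>1$, then $\P(Y\ge\lambda/2)\ge\frac18$ by the Paley--Zygmund inequality. In both cases $n\|R\|_r\gtrsim\lambda\wedge\sqrt{r\lambda}$. Taking the supremum over $j$ and using Lemma~\ref{lem:sym} gives $\Delta_{n,r}\gtrsim p^*\wedge\sqrt{rp^*/n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $Z=Z_n(\cA_\eps)$, so that $Z/n=\sup_{\xi(i,j)\le\eps}\hat\xi(i,j)\le\eps+D$. Lemma~\ref{lem:sym} gives $\|Z\|_r/n\le\eps+32\Delta_{n,r}$.

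For the other direction, (F2) shows that every finite $\eps$-separated set $F$ satisfies $\sqrt{\eps\ln|F|}\lesssim G(\eps)\le\eps\sqrt n$. Thus $\ln|F|\lesssim n\eps$, and there is a finite maximal $\eps$-separated set $F$ containing $0$. Every index $j$ is within $\eps$ of some $i\in F$, and
\[
|\hat p_n(j)-p(j)|\le|\hat p_n(i)-p(i)|+\hat\xi(i,j)+\xi(i,j)\le M_F+\frac Zn+\eps.
\]
It suffices to show that $\|M_F\|_r\lesssim\eps$. If $\eps\ge p^*$, then $F=\{0\}$ and $M_F=0$. If $\eps<p^*$, the assumption $\eps\ge\eps_{n,r}$ gives $rp^*/n\le2\pi\eps^2$, and hence also $r/n\le2\pi\eps$. By (F3),
\[
\|M_F\|_r\lesssim\frac{G(\eps)}{\sqrt n}+\frac{\ln|F|}n+\sqrt{\frac{rp^*}n}+\frac rn\lesssim\eps.\qedhere
\]
\end{proof}

In the rest of this appendix, the family $\cA$ is fixed and omitted from the notation. The next lemma constructs the covers.

\begin{lemma}\label{lem:fragment}
Let $k,M\ge1$ be integers. If $\P(Z_{kM}>k/2)\le\frac12$, then $\theta_k\le8/(M+1)$.
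\end{lemma}

\begin{proof}
Arrange $kM$ i.i.d.\ samples in an array $W=(W_{a,m})$ with $k$ rows of length $M$. For $I\subset[k]$, call $y\in\Omega^I$ \emph{completable} if there is $x\in K_k$ such that $x_I=y$ and $x_a$ is an entry of row $a$ for each $a\notin I$. Let $B_I(W)$ be the set of completable $y\in\Omega^I$ such that no $y_{I'}$ with $I'\subsetneq I$ is completable. Membership is decided by finitely many tests of membership in $K_k$, so it is jointly measurable in $(y,W)$.

Every $x\in K_k$ is completable, so $x_I\in B_I(W)$ for some $I$. Suppose that no event of $\cA$ contains more than $k/2$ entries of $W$, which happens with probability at least $\frac12$. Then $B_I(W)$ is empty for $|I|<k/2$, and the index set $I$ just found belongs to $\cI_k$.

We claim that for each $I\in\cI_k$,
\begin{equation}\label{eq:fragment}
\E\,\mu^I(B_I(W))\le(M+1)^{-|I|}.
\end{equation}
Append an independent sample $W_{a,M+1}$ to each row $a\in I$. The left-hand side is the probability that $y=(W_{a,M+1})_{a\in I}$ lies in $B_I(W)$. A \emph{transversal} is a choice of one position in each row of the enlarged array such that the chosen entries form a tuple of $K_k$. For $\mathbf m\in[M+1]^I$, let $E_{\mathbf m}$ be the event that a transversal exists and that every transversal uses position $\mathbf m_a$ in row $a$, for all $a\in I$.

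These events are disjoint, and they have equal probabilities because entries can be permuted within rows. If $y\in B_I(W)$, a transversal exists. Moreover, a transversal using position $M+1$ only in the rows of some $I'\subsetneq I$ would make $y_{I'}$ completable. So $y\in B_I(W)$ implies $E_{(M+1,\dots,M+1)}$, which proves Eq~\eqref{eq:fragment}.

Since $|\cI_k|<2^k$, Markov's inequality shows that
\[
\sum_{I\in\cI_k}(M+1)^{|I|}\mu^I(B_I(W))\le2^{k+1}
\]
with probability greater than $\frac12$. Some array therefore has both properties. As $2^{k+1}\le8^{|I|}$ for $I\in\cI_k$, its sets $B_I(W)$ form an $\frac8{M+1}$-cover.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Let $u$ denote the maximum in the statement.

\emph{Lower bound.} Fix $k\le n$ with $\theta_k>0$. Put $M=\lfloor8/\theta_k\rfloor$, $m=kM$ and $l=\lfloor k/2\rfloor+1\le k$. Since $8/(M+1)<\theta_k$, Lemma~\ref{lem:fragment} gives $\P(Z_m\ge l)>\frac12$. If $m\le n$, then $\|Z_n\|_r\ge\E Z_m\ge k/4$, which suffices.

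Suppose that $m>n$, and let $s=n/m\ge n\theta_k/(8k)$. A uniformly chosen set of $n$ of the $m$ samples is an i.i.d.\ sample of size $n$. Given $l$ of the $m$ samples that lie in a common event, this set contains $sl$ of them on average. It contains all of them with probability $\binom nl/\binom ml\ge(s/e)^l\ge(s/e)^k$. Therefore
\[
\E Z_n\ge\frac{sk}4,\qquad\P(Z_n\ge k/2)\ge\frac12\Big(\frac se\Big)^k.
\]
We use the first bound if $k\ge r$ and the second if $k<r$. In both cases,
\[
\|Z_n\|_r\ge\frac k{4e}\,s^{1\wedge\frac kr}\ge\frac k{32e}\Big(1\wedge\frac{n\theta_k}k\Big)^{1\wedge\frac kr}.
\]

\emph{Upper bound.} Let $k\le n$, and take a $\theta$-cover of $K_k$. If $Z_n\ge k$, then for some $I\in\cI_k$ there are $|I|$ samples which, listed in increasing order of their indices, form a point of $B_I$. A union bound and $\theta\downarrow\theta_k$ give $\P(Z_n\ge k)\le\sum_{I\in\cI_k}\binom n{|I|}\theta_k^{|I|}$. Since $\binom n{|I|}\le(2en/k)^{|I|}$, it follows that
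\begin{equation}\label{eq:tail}
\P(Z_n\ge1)\le n\theta_1,\qquad\P(Z_n\ge k)\le\Big(\frac{8en\theta_k}k\Big)^{k/2}.
\end{equation}
Here the second bound is trivial when $2en\theta_k>k$.

Next, $\P(Z_n\ge a+b)\le\P(Z_n\ge a)\P(Z_n\ge b)$ for integers $a,b\ge1$. Indeed, stop at the first time $\tau$ with $Z_\tau=a$. If $Z_n\ge a+b$, then $\tau\le n$ and $b$ of the fresh samples $X_{\tau+1},\dots,X_{\tau+n}$ lie in a common event. We also have $Z_n\le k-1+k\sum_{a\ge1}\1[Z_n\ge ak]$. By Minkowski's inequality,
\begin{equation}\label{eq:geometric}
\|Z_n\|_r\le k-1+2k\zeta\qquad\text{whenever}\quad\zeta:=\P(Z_n\ge k)^{1/r}\le\tfrac12.
\end{equation}

If $u\le\frac12$, the term $k=1$ in the definition of $u$ and Eq~\eqref{eq:tail} give $\P(Z_n\ge1)^{1/r}\le u$. Then $\|Z_n\|_r\le2u$ by Eq~\eqref{eq:geometric}.

If $u>\frac12$, let $k=\lceil100u\rceil\le102u$. If $k>n$, then $Z_n\le k$ and we are done. Otherwise, the definition of $u$ gives $n\theta_k/k\le100^{-(1\vee r/k)}$. By Eq~\eqref{eq:tail},
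\[
\P(Z_n\ge k)\le\Big(\frac{8e}{100}\Big)^{(k\vee r)/2}\le2^{-r},
\]
and Eq~\eqref{eq:geometric} yields $\|Z_n\|_r\le2k\le204u$.
\end{proof}

\section{Proofs of the bounds without covers}

We first relate $\rho_k$ and $\theta_k$ for a fixed family of events. With $\rho_0=1$, we have for $1\le d\le k$
\begin{equation}\label{eq:recursion}
\theta_k\le\rho_d^{1/d},\qquad\rho_k\le\sum_{I\in\cI_d}\theta_d^{|I|}\rho_{k-|I|}.
\end{equation}
For the first inequality, use the single index set $I=[d\lfloor k/d\rfloor]\in\cI_k$ with $B_I=K_d^{\lfloor k/d\rfloor}$. For the second, take a $\theta$-cover of $K_d$. If $x\in K_k$, then $x_{[d]}\in K_d$. So $x_I\in B_I$ for some $I\in\cI_d$, and the remaining entries of $x$ form a tuple of $K_{k-|I|}$. These two events are independent under the product measure. Sum over $I$ and let $\theta\downarrow\theta_d$.

We will also use the inequality $\sum_{I\in\cI_d}4^{-|I|}\le1$.

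\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
All $\theta_k$ and $\rho_k$ are evaluated at $\eps_n$. The bound $\Delta_n\lesssim\overline\Delta_n$ follows from $\theta_k\le\rho_k^{1/k}$.

By Theorem~\ref{thm:main}, there is a universal $C\ge1$ such that $\kappa=C\Delta_n$ is at least $\eps_n$ and at least $\frac kn\wedge\theta_k$ for all $k\le n$. Since $\overline\Delta_n\le1$, we may assume that $4\kappa<1$. Let $d=\lfloor n\kappa\rfloor+1\le n$. Then $d/n>\kappa$, so $\theta_d\le\kappa$. If $d=1$, then $\rho_k^{1/k}\le\rho_1=\theta_1\le\kappa$ for all $k$, and we are done.

Otherwise $d\le2n\kappa$. We claim that $\rho_k\le(4\kappa)^{k-d}$ for all $k\ge0$. This is trivial for $k\le d$. For $k>d$, Eq~\eqref{eq:recursion} and induction give $\rho_k\le(4\kappa)^{k-d}\sum_{I\in\cI_d}4^{-|I|}$, which proves the claim. With $t=k/d$, we conclude that
\[
\frac kn\wedge\rho_k^{1/k}\le2t\kappa\wedge(4\kappa)^{1-1/t}\le4\kappa\big(t\wedge\Delta_n^{-1/t}\big)\le4\kappa\,\ell(\Delta_n).
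\]

For the example, let $q=1/(20n)$, and split $(q,1]$ into $N=20n^3$ equal intervals $C_1,\dots,C_N$. With $U$ uniform on $[0,1]$, let $X(j)=\1[U\in[0,q]\cup C_j]$ for $j\le N$, and $X(j)=0$ for $j>N$. Then $q\le p^*\le2q\le1/(2\pi n)$, so $\eps_n\ge p^*$ by Eq~\eqref{eq:single}. Two of the $n$ samples fall in the same $C_j$ with probability at most $n^2/N$. Hence $\Delta_n\le q+\frac1n+\frac{n^2}N+p^*$. Together with $\Delta_n\gtrsim\eps_n\ge q$, this gives $\Delta_n\asymp1/n$.

On the other hand, $k-1$ points of $[0,q]$ and one arbitrary point always lie in a common set $[0,q]\cup C_j$. Thus $\rho_k\ge q^{k-1}$. For $k=\lfloor\ell(q)\rfloor$, which is at most $n$ when $n$ is large, we get $\rho_k^{1/k}\ge q\,\ell(q)$. Therefore $\overline\Delta_n\gtrsim\ell(q)/n\asymp\Delta_n\,\ell(\Delta_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
Theorem~\ref{thm:main} and the first inequality of Eq~\eqref{eq:recursion} give
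\begin{equation}\label{eq:simple}
\Delta_n\lesssim\eps+\frac kn+\rho_k(\eps)^{1/k}\qquad(\eps\ge\eps_n,\ k\ge1).
\end{equation}
Theorem~\ref{thm:main} applied at $\eps\vee\eps_n$ gives
\begin{equation}\label{eq:simplelower}
\frac dn\wedge\theta_d(\eps)\lesssim\eps+\Delta_n\qquad(\eps\ge0,\ d\le n).
\end{equation}

(a) We have $\eps_n\to0$ if and only if $G(\eps)<\infty$ for all $\eps>0$. By Sudakov's inequality, this is equivalent to total boundedness. Sufficiency now follows from Eq~\eqref{eq:simple}. Conversely, if $\Delta_n\to0$, then $\eps_n\to0$ and $\theta_n(\eps_n)\to0$ by Theorem~\ref{thm:main}. Eq~\eqref{eq:recursion} with $d=k=n$ gives $\rho_n(\eps_n)^{1/n}\le2\sqrt{\theta_n(\eps_n)}\to0$.

(b) Suppose that the two conditions hold, with $\eps_n\le Cn^{-\alpha}$. For large $n$, take $k=\lfloor(n^\alpha/C)^{1/\beta}\rfloor$, which is of order $n^{1-\alpha}$, and $\eps=k^{-\beta}\ge\eps_n$. Eq~\eqref{eq:simple} gives $\Delta_n=O(n^{-\alpha})$.

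Conversely, suppose that $\Delta_n\le Cn^{-\alpha}$. Then $\eps_n=O(n^{-\alpha})$ by Theorem~\ref{thm:main}. Apply Eq~\eqref{eq:simplelower} with $\eps=d^{-\beta}$ and $n=\lceil cd^{1+\beta}\rceil$, where $c>0$ is fixed and $d$ is large. Since $(1+\beta)\alpha=\beta$, we obtain
\[
\frac{d^{-\beta}}{2c}\wedge\theta_d(d^{-\beta})\lesssim(1+Cc^{-\alpha})\,d^{-\beta}.
\]
As $\alpha<1$, for small enough $c$ the minimum cannot be attained by its first argument. So there is $C'$ with $\theta_d(d^{-\beta})\le C'd^{-\beta}$ for all large $d$, and for all $d\ge1$ after increasing $C'$.

We show by induction that $\rho_k(k^{-\beta})\le(Bk^{-\beta})^k$, where $B=4eC'$. For $1\le l<k$, monotonicity in $\eps$, the induction hypothesis and $\beta\le1$ give
\[
\rho_{k-l}(k^{-\beta})\le\big(B(k-l)^{-\beta}\big)^{k-l}\le(Bk^{-\beta})^{k-l}e^l.
\]
The final bound also holds for $l=k$. Eq~\eqref{eq:recursion} with $d=k$ then yields
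\[
\rho_k(k^{-\beta})\le(Bk^{-\beta})^k\sum_{I\in\cI_k}\Big(\frac{eC'}B\Big)^{|I|}\le(Bk^{-\beta})^k.
\]

For the last assertion, note that $G(0)=\E\sup_{j\ge0}g_j$ and $G(\eps_n)\le\eps_n\sqrt n\le G(0)$. By right-continuity of $G$, we have $\eps_n=O(n^{-1/2})$ if and only if $G(0)<\infty$.
\end{proof}

\section{Proof of the result on union bounds over linear statistics}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose $m\ge2n^2$ such that $(2e^2n)^n2^{-6m/n}\le\frac18$. Take $V$, $\cC$ and $Y_1,\dots,Y_m$ from Lemma~\ref{lem:cliques} with $\delta=n^{-2}$. In both models, the expected number of pairs of sampled points that lie in a common member of $\cC$ is at most $n^2\delta=1$. Since $z\le1+\binom z2$ for integers $z\ge0$, we get $\E\max_C\Sigma(\1_C)\le2$.

Let $S$ be certified by $\cH$, and put $H_h=\{v\in V:h(v)>2S/n\}$. We claim that
\begin{equation}\label{eq:three}
\nu(h)\le\frac{2S}n\ \ (h\in\cH),\qquad
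\sum_{h\in\cH}\nu([h-S]_+)\le\frac Sn,\qquad
\sum_{h:\,|H_h|\ge n}\nu(H_h)^n\le e^{2n}.
\end{equation}
The first bound holds because $n\nu(h)=\E\Sigma(h)\le S+\E[\Sigma(h)-S]_+$. The second holds because $\Sigma([h-S]_+)\le[\Sigma(h)-S]_+$.

For the third, note that $\sum_h\P(\Sigma(h)>2S)\le1$, and that $\Sigma(h)>2S$ as soon as $n$ sampled points lie in $H_h$. In the empirical model, this has probability $\nu(H_h)^n$. In the selector model, with $q=n/|V|\le\frac12$ and $|H_h|\ge n$, it has probability at least
\[
\binom{|H_h|}nq^n(1-q)^{|V|}\ge\nu(H_h)^ne^{-2n}.
\]
This proves Eq~\eqref{eq:three}.

Let $f_h=\frac1S(h\wedge S)\1_{H_h}$. It takes values in $[0,1]$ and satisfies
\[
h\le\frac{2S}n+Sf_h+[h-S]_+,\qquad\nu(f_h)\le\frac2n\wedge\nu(H_h).
\]
Write $\operatorname{av}(f)=\frac1m\sum_af(Y_a)$, and let $s=12/n$. Then $e\nu(f_h)/s\le\frac12\wedge n\nu(H_h)$ and $sm/2=6m/n\ge n$. By Lemma~\ref{lem:cliques}(iii) and Eq~\eqref{eq:three},
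\[
\sum_{h:\,|H_h|\ge n}\P(\operatorname{av}(f_h)\ge s)\le2^{n-6m/n}\sum_{h:\,|H_h|\ge n}\big(n\nu(H_h)\big)^n\le\frac18.
\]
If $|H_h|<n$ and the $Y_a$ are distinct, then $\operatorname{av}(f_h)\le n/m<s$. Finally, by Markov's inequality and Eq~\eqref{eq:three}, $\sum_h\operatorname{av}([h-S]_+)>8S/n$ with probability at most $\frac18$.

Combining these estimates with Lemma~\ref{lem:cliques}(ii), we find a set $C\in\cC$ on which every $h\in\cH$ has average at most $(2+12+8)S/n$. The same is true of every convex combination of members of $\cH$. One such combination dominates $\1_C$, so $1\le22S/n$.
\end{proof}

\end{document}
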